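# A short proof of staircasing for the discrete Perona–Malik functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picenni proved that minimizers of the one-dimensional discrete Perona–Malik functional with a fidelity term form staircases at the scale $(\log n/n)^{1/3}$. We give a direct proof. It rests on a cubic identity for the energy of one step and a comparison between two existing jumps of the minimizer. We also give short proofs of the two companion theorems, on minimum values and on varifold convergence. The formula for the minimum values is extended from $H^1$ data to all data of bounded variation.

## 1. Results

Fix $\beta>0$ and $f\in BV((0,1))$. We take $f$ right-continuous, and continuous at $0$ and $1$. For $n\ge2$, let $X_n$ be the space of functions on $[0,1]$ that are constant on each *cell* $[i/n,(i+1)/n)$, with $u(1)=u(1-1/n)$. Write $[u](x)=u(x^+)-u(x^-)$. The discrete Perona–Malik functional is

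$$
E_n(u)=\frac1n\sum_{i=1}^{n-1}\log\bigl(1+n^2[u](i/n)^2\bigr)+\beta\int_0^1(u-f)^2\,dx,\qquad u\in X_n .
$$

It is continuous and coercive on $X_n$. Let $u_n$ be any minimizer, and set

$$
m_n=E_n(u_n),\qquad \omega=\omega_n=(\log n/n)^{1/3}.
$$

A sequence converges *strictly* on an open interval if it converges in $L^1$ and its total variations converge to that of the limit. It converges *locally strictly* on $\mathbb R$ if this holds on every bounded interval whose endpoints are not jump points of the limit.

The two blow-ups of $u_n$ at a point $x$ are

$$
w_n^x(y)=\frac{u_n(x+\omega y)-f(x)}{\omega},\qquad
v_n^x(y)=\frac{u_n(x+\omega y)-u_n(x)}{\omega}.
$$

For a slope $M\ne0$, put

$$
H=(\beta M^2)^{-1/3},\qquad V=MH,\qquad S(y)=2V\Bigl\lfloor\frac{y+H}{2H}\Bigr\rfloor .
$$

The oblique and horizontal translates of the staircase $S$ are

$$
S^{\rm obl}_\tau(y)=S(y-\tau H)+\tau V,\qquad S^{\rm hor}_\tau(y)=S(y-\tau H),\qquad \tau\in[-1,1].
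$$

For $M=0$, all these functions are defined to be zero, and $H=+\infty$.

**Theorem 1 (staircasing).** *Let $x_n\to x_\infty\in(0,1)$, and suppose that*

$$
g_n(y):=\frac{f(x_n+\omega y)-f(x_n)}{\omega}\longrightarrow My\quad\text{locally uniformly on }\mathbb R. \tag{1}
$$

*(a) Every sequence of indices tending to infinity has a subsequence along which $w_n^{x_n}\to S_\tau^{\rm obl}$ and $v_n^{x_n}\to S_\tau^{\rm hor}$ locally strictly, for some $\tau\in[-1,1]$.*

*(b) For every $\tau\in[-1,1]$ there are points $x_n'\in(0,1)$ with $\limsup_n|x_n'-x_n|/\omega\le H$ such that $w_n^{x_n'}\to S_\tau^{\rm obl}$ and $v_n^{x_n'}\to S_\tau^{\rm hor}$ locally strictly.*

If $f\in C^1([0,1])$, then (1) holds for every sequence $x_n\to x_\infty$, with $M=f'(x_\infty)$. It also holds when $x_n\equiv x_\infty$ is a point of differentiability of $f$.

**Theorem 2 (minimum values).** *For every $f\in BV((0,1))$, with $f'$ its almost everywhere derivative,*

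$$
\lim_{n\to\infty}\frac{m_n}{\omega^2}=\beta^{1/3}\int_0^1|f'(x)|^{2/3}\,dx .
$$

Let $\widetilde D_\pm f$ be the positive and negative parts of the non-atomic part $\widetilde Df$ of $Df$. Let $\Sigma^\pm=\{x\in(0,1):\pm[f](x)>0\}$, and let $\mathcal J_f(x)$ be the interval with endpoints $f(x^-)$ and $f(x^+)$. Define positive measures $\nu^\pm$ on $[0,1]\times\mathbb R$ by

$$
\int\varphi\,d\nu^\pm=\int_0^1\varphi(x,f(x))\,d\widetilde D_\pm f(x)+\sum_{x\in\Sigma^\pm}\int_{\mathcal J_f(x)}\varphi(x,s)\,ds .
$$

Let $\hat u_n$ be the piecewise affine interpolant of $u_n$ at the points $i/n$, $0\le i\le n$.

**Theorem 3 (strict and varifold convergence).** *For every $f\in BV((0,1))$, $u_n\to f$ strictly on $(0,1)$. For every continuous $\phi:[0,1]\times\mathbb R\times[-\frac\pi2,\frac\pi2]\to\mathbb R$,*

$$
\int_0^1\phi(x,\hat u_n,\arctan\hat u_n')\sqrt{1+(\hat u_n')^2}\,dx\longrightarrow
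\int_0^1\phi(x,f,0)\,dx+\int\phi(x,s,\tfrac\pi2)\,d\nu^++\int\phi(x,s,-\tfrac\pi2)\,d\nu^- .
$$

### Previous work

Picenni [P] proved Theorem 1 for $f\in C^1$ and grid points $x_n$, Theorem 2 for $f\in H^1$, and Theorem 3 as stated. These are Theorems 2.8, 2.7 and 2.5 of the arXiv version. Parts (a) and (b) above contain statements (1)–(2) and (3)–(4) of his staircasing theorem.

His proof follows the scheme that Gobbino and Picenni [GP1] developed for a second-order regularization. It uses:

- a $\Gamma$-convergence theorem (see also [BNPT]) and fine properties of its recovery sequences;
- four auxiliary minimum problems, which give the minimum values;
- a compactness theorem for local minimizers, applied using those minimum values;
- the classification of the entire local minimizers of the limit functional.

The classification was later generalized in [GP2], with a calibration proof that staircases are minimal. I know of no other proof of the discrete staircasing theorem. The integral in Theorem 2 is familiar from free-knot approximation [BS].

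### What is new

The proof below needs none of the four items above. After rescaling, every non-negligible jump costs $4/3+o(1)$, whatever its size. We can therefore replace the minimizer *between two of its own jumps* by a uniform staircase, at no extra cost at the endpoints.

Identity (6) writes the energy of each step as a multiple of its length plus a nonnegative defect. The comparison shows that the defects along a stretch of length $L$ sum to $O(1/L)$. Letting $L\to\infty$ forces every defect to vanish. This determines the lengths and heights of the steps, and also shows that two jumps cannot merge.

Theorem 2 follows by averaging the resulting local energy estimate. Its extension to $BV$ is new as far as I know. For Theorem 3, one pointwise inequality replaces the six-region decomposition of [P].

I keep two elementary ideas from [P]: the plateau argument of Lemma 4 and the logarithmic thresholds of Step 1. Identity (6) is an exact form of the optimization of step length in [P, GP2]. No result of these papers is assumed. Beyond basic measure theory and standard facts on $BV$ functions of one variable, we use only the chain rule stated in Section 5.

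## 2. Two a priori bounds

Let $A=\sup|f|$. A *plateau* is a maximal interval on which $u_n$ is constant. It is a *peak* if it is higher than all adjacent plateaus, and a *valley* if it is lower than all of them.

**Lemma 4.** *We have $|u_n|\le A$ and $|Du_n|((0,1))\le|Df|((0,1))$. Moreover, for $[s,t]\subset[0,1]$ and $c\in\mathbb R$,*

$$
\sup_{[s,t]}|u_n-c|\le\max\Bigl\{|u_n(s)-c|,\ |u_n(t)-c|,\ \sup_{[s,t]}|f-c|\Bigr\}. \tag{2}
$$

*Proof.* On a peak $P$, the value $u_n(P)$ is at most the mean $f_P$ of $f$ over $P$. Otherwise, lowering it slightly would decrease the fidelity term without increasing the size of any jump. Likewise $u_n(P)\ge f_P$ on a valley. This gives $|u_n|\le A$. It also gives (2), because an extremum of $u_n$ on $[s,t]$ is attained at $s$, at $t$, or on a peak or valley contained in $[s,t]$.

List the peaks and valleys in order as $P_0,\dots,P_r$. They alternate, they include the first and last plateaus, and $u_n$ is monotone from each to the next. Hence

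$$
|Du_n|((0,1))=\sum_{i=1}^r|u_n(P_i)-u_n(P_{i-1})|\le\sum_{i=1}^r|f_{P_i}-f_{P_{i-1}}|\le|Df|((0,1)).
$$

The last inequality follows by averaging $\sum_i|f(t_i)-f(t_{i-1})|\le|Df|((0,1))$ over $t_i\in P_i$. ∎

Let $\mu_n$ be the energy of $u_n$, viewed as a measure on $\mathbb R$. It has density $\beta(u_n-f)^2$ on $(0,1)$ and an atom $\frac1n\log(1+n^2[u_n](x)^2)$ at each jump point $x$. Its total mass is $m_n$.

**Lemma 5.** *Let $s<t$, $h>0$ and $J=(s-\frac1n,t+\frac1n)\cap(0,1)$. Suppose $J$ is partitioned into $N$ intervals, on each of which $f$ oscillates by at most $h$. Then*

$$
\mu_n([s,t])\le CN\omega^3+\beta h^2|J|,
$$

*where $C$ depends only on $A$ and $\beta$. There is always such a partition with $N\le1+|Df|(J)/h$.*

*Proof.* Let $[a,b)$ be the union of the cells meeting $(s,t)$. If there are none, then $\mu_n([s,t])=0$. Otherwise $(a,b)\subset J$ and $\mu_n([s,t])\le\mu_n([a,b])$.

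Choosing one value of $f$ on each of the $N$ intervals gives a step function $\sigma$ with $|\sigma-f|\le h$. On each cell in $[a,b)$, replace $u_n$ by the value of $\sigma$ at the midpoint of that cell. The new function is bounded by $A$ and has at most $N+1$ jumps in $[a,b]$. It agrees almost everywhere with $\sigma$ on all but at most $N$ of these cells. By minimality,

$$
\mu_n([a,b])\le\frac{N+1}{n}\log(1+4A^2n^2)+\frac{4\beta A^2N}{n}+\beta h^2|J|\le CN\omega^3+\beta h^2|J| .
$$

For the last assertion, use the level sets in $J$ of the nondecreasing function $x\mapsto\lfloor|Df|(J\cap(0,x])/h\rfloor$. ∎

## 3. Proof of Theorem 1

Write $w_n=w_n^{x_n}$. This function is constant on the cells of a grid of mesh $\eta=1/(n\omega)\to0$. Its rescaled energy on a bounded interval $I$ is, for large $n$,

$$
F_n(I):=\frac{\mu_n(x_n+\omega I)}{\omega^3}=\sum_{y\in I}\psi_n\bigl([w_n](y)\bigr)+\beta\int_I(w_n-g_n)^2\,dy,
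\qquad \psi_n(t)=\frac{\log(1+t^2/\eta^2)}{\log n}.
$$

Since $\eta^{-2}=n^{4/3}(\log n)^{2/3}$, for every fixed $T>0$ we have

$$
\psi_n(t)\to\tfrac43\quad\text{uniformly for }(\log n)^{-4}\le|t|\le T. \tag{3}
$$

Call a jump *large* if its absolute value exceeds $(\log n)^{-4}$, and *small* otherwise.

### Step 1. Local bounds

*On every bounded interval $I$, as $n\to\infty$:*

*(i) $F_n(I)$, the number of large jumps, and $\sup_I|w_n|$ stay bounded;*

*(ii) the sum of the absolute values of the small jumps tends to zero.*

By (1), Lemma 5 applies with $N=1$, $h=O(\omega)$ and $|J|=O(\omega)$. Thus $F_n(I)=O(1)$. By (3) and the monotonicity of $\psi_n$ in $|t|$, the number of large jumps is bounded.

The same energy bound shows that $w_n$ is bounded in $L^2$ on the two unit intervals adjacent to $I$. Each of them therefore contains a point where $w_n=O(1)$. Applying (2) with $c=f(x_n)$ between the corresponding points completes the proof of (i).

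For $n\ge3$, every small jump $t$ satisfies

$$
|t|\le\frac{\eta+2\psi_n(t)}{\log n}. \tag{4}
$$

Indeed, if $|t|>\eta/\log n$, then

$$
2\psi_n(t)\ge\frac{2\log(1+(\log n)^{-2})}{\log n}\ge(\log n)^{-3}\ge|t|\log n .
$$

There are at most $|I|/\eta+1$ grid points in $I$. By (4), the sum in (ii) is at most $(|I|+\eta+2F_n(I))/\log n$, which tends to zero.

### Step 2. Comparison with a uniform staircase

*If $a_n\to a$, $b_n\to b$ and $L=b-a>0$, then for every integer $k\ge1$,*

$$
\limsup_n F_n([a_n,b_n])\le\frac43(k+1)+k\,\frac{\beta M^2}{12}\Bigl(\frac Lk\Bigr)^3. \tag{5}
$$

Enlarging the interval by at most $\eta$ on each side, we may assume that $a_n$ and $b_n$ are grid points. Cut $[a_n,b_n)$ at grid points into $k$ pieces of length $L/k+o(1)$. On each piece, replace $w_n$ by the value of $My$ at the midpoint.

The new function has at most $k+1$ jumps in $[a_n,b_n]$. Their sizes are bounded by (i), so each costs at most $\frac43+o(1)$. By (1), each piece contributes $\beta M^2(L/k)^3/12+o(1)$ to the fidelity term. Minimality gives (5). The same argument applies along any subsequence.

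### Step 3. The case $M=0$

Fix $R>0$. By (5) with $k=1$, we have $\beta\int_{-2R}^{2R}w_n^2\le3$ for large $n$. Hence each of $[-2R,-R]$ and $[R,2R]$ contains a point where $w_n^2\le3/(\beta R)$. By (1) and (2),

$$
\limsup_n\ \sup_{[-R,R]}w_n^2\le\frac3{\beta R}.
$$

As $R$ can be arbitrarily large, $w_n\to0$ locally uniformly. On a bounded interval there are boundedly many large jumps, and their sizes now tend to zero. Together with (ii), this shows that the total variation tends to zero.

The same holds for $v_n^{x_n}=w_n-w_n(0)$. This proves the theorem for $M=0$, with $x_n'=x_n$. From now on $M\ne0$.

### Step 4. The steps have the right length and height

Recall that $\beta M^2=H^{-3}$. For an interval $I$ of length $l\ge0$ and midpoint $\bar y$, and any constant $c$,

$$
\beta\int_I(c-My)^2\,dy=\frac{l^3}{12H^3}+\beta l(c-M\bar y)^2 .
$$

Since $(l-2H)^2(l+4H)=l^3-12H^2l+16H^3$, the cost of one jump and one step is

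$$
\frac43+\beta\int_I(c-My)^2\,dy=\frac lH+d(l)+\beta l(c-M\bar y)^2,
\qquad d(l):=\frac{(l-2H)^2(l+4H)}{12H^3}. \tag{6}
$$

On $[0,\infty)$, the function $d$ is nonnegative and vanishes only at $2H$.

Choose $k=\lceil L/(2H)\rceil$ in (5). Its right side equals $\frac43+L/H+k\,d(L/k)$. Since $0\le2H-L/k\le2H/k$, we have $d(L/k)\le2/k^2$. Therefore

$$
\limsup_nF_n([a_n,b_n])\le\frac43+\frac LH+\frac2{\lceil L/(2H)\rceil}. \tag{7}
$$

Every fixed closed interval $I$ of length $6H$ contains a large jump for all large $n$. Otherwise, by Step 1, a subsequence of $w_n$ would converge uniformly on $I$ to a constant. Along it, $\liminf F_n(I)\ge6^3/12=18$, whereas (7) gives $\limsup F_n(I)\le8$.

We can thus label the positions of the large jumps consecutively as

$$
\dots<z_{-1}^n<z_0^n\le0<z_1^n<\cdots,\qquad\text{and put}\quad c_j^n=w_n(z_j^n).
$$

For each fixed $j\in\mathbb Z$, the numbers $z_j^n$ and $c_j^n$ are defined for large $n$ and are bounded. By (ii),

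$$
\sup_{[z_j^n,\,z_{j+1}^n)}|w_n-c_j^n|\to0. \tag{8}
$$

**Claim.** *For every $j\in\mathbb Z$,*

$$
z_{j+1}^n-z_j^n\to2H\qquad\text{and}\qquad c_j^n-M(z_j^n+H)\to0. \tag{9}
$$

By diagonal extraction, it suffices to prove (9) along subsequences on which $z_j^n\to z_j$ and $c_j^n\to c_j$ for all $j$. The bound on the number of large jumps in (i) gives $z_j\to\pm\infty$ as $j\to\pm\infty$. Put $l_j=z_{j+1}-z_j$, which could a priori be zero, and define the defects

$$
e_j=d(l_j)+\beta l_j\Bigl(c_j-M\frac{z_j+z_{j+1}}2\Bigr)^2\ge0 .
$$

Take $q$ large enough that $L:=z_q-z_{-q}>0$. The interval $[z_{-q}^n,z_q^n]$ contains $2q+1$ large jumps and $2q$ steps. By (3), (8) and (6),

$$
\liminf_nF_n([z_{-q}^n,z_q^n])\ge\frac43+\sum_{j=-q}^{q-1}\Bigl(\frac43+\beta\int_{z_j}^{z_{j+1}}(c_j-My)^2dy\Bigr)
=\frac43+\frac LH+\sum_{j=-q}^{q-1}e_j .
$$

Comparing with (7) gives

$$
\sum_{j=-q}^{q-1}e_j\le\frac{4H}{z_q-z_{-q}} .
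$$

Let $q\to\infty$. Every $e_j$ must vanish, so $l_j=2H$ and $c_j=M(z_j+H)$. This proves the claim.

### Step 5. Conclusion

Fix $j\in\mathbb Z$ and $\tau\in[-1,1]$. Suppose that, possibly along a subsequence,

$$
t_n\in[z_j^n,z_{j+1}^n)\qquad\text{and}\qquad t_n-z_j^n\to(1-\tau)H. \tag{10}
$$

Put $x_n'=x_n+\omega t_n$, so that $w_n^{x_n'}=w_n(t_n+\cdot)-g_n(t_n)$. By (1) and (9), for every $i\in\mathbb Z$,

$$
z_{j+i}^n-t_n\to(2i-1+\tau)H,\qquad c_{j+i}^n-g_n(t_n)\to(2i+\tau)V .
$$

These limits are the jump points and the values of $S_\tau^{\rm obl}$. By (8), $w_n^{x_n'}\to S_\tau^{\rm obl}$ in $L^1_{\rm loc}$, and the size of each large jump tends to $2V$. The small jumps have vanishing total variation by (ii), so the convergence is locally strict.

Since $t_n\in[z_j^n,z_{j+1}^n)$, (8) also gives $w_n^{x_n'}(0)\to\tau V$. Hence $v_n^{x_n'}=w_n^{x_n'}-w_n^{x_n'}(0)\to S_\tau^{\rm hor}$ locally strictly.

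For (a), take $j=0$ and $t_n=0$. Since $0\le-z_0^n\le2H+o(1)$, every sequence of indices tending to infinity has a subsequence on which (10) holds for some $\tau\in[-1,1]$.

For (b), fix $\tau$. By (9), for each $j\in\{-1,0,1\}$ we can choose points $t_{n,j}$ satisfying (10). Then $t_{n,-1}<0<t_{n,1}$, and the two gaps between these three points tend to $2H$. The one closest to $0$, call it $t_n$, satisfies $|t_n|\le H+o(1)$. All three choices of $j$ give the same limits, so $x_n'=x_n+\omega t_n$ has the required properties. It lies in $(0,1)$ for large $n$, and the remaining terms can be chosen arbitrarily. ∎

## 4. Proof of Theorem 2

We first record a consequence of Section 3. Under (1), with $\lambda=\beta^{1/3}|M|^{2/3}$, every $L>0$ satisfies

$$
\lambda L-4\le\liminf_nF_n([0,L])\le\limsup_nF_n([0,L])\le\lambda L+4. \tag{11}
$$

For $M=0$ this follows from (5) with $k=1$. For $M\ne0$ we have $\lambda=1/H$, and the upper bound follows from (7). For the lower bound, (9) shows that $[0,L]$ eventually contains at least $L/(2H)-2$ of the steps $[z_j^n,z_{j+1}^n)$. Each has energy at least $2-o(1)$, by (3), (6), (8) and (9).

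Now fix $L>0$ and define

$$
\rho_n(x)=\omega^{-3}\mu_n([x,x+L\omega]),\qquad \Lambda=\beta^{1/3}\int_0^1|f'|^{2/3}\,dx .
$$

The function $\rho_n$ vanishes outside $[-L\omega,1]$, and Fubini's theorem gives $\int_{\mathbb R}\rho_n=Lm_n/\omega^2$.

At almost every $x\in(0,1)$, the function $f$ is differentiable. There (11) applies with $x_n\equiv x$, $M=f'(x)$ and $F_n([0,L])=\rho_n(x)$. Fatou's lemma gives

$$
\liminf_n\frac{m_n}{\omega^2}\ge\Lambda-\frac4L .
$$

For the upper bound, fix $K>0$ and apply Lemma 5 with $h=K\omega$. Since $1/n\le\omega$,

$$
\rho_n(x)\le B+\frac C{K\omega}\,|Df|\bigl((x-\omega,\,x+(L+1)\omega)\cap(0,1)\bigr),\qquad B:=C+\beta K^2(L+2).
$$

By Fubini's theorem again,

$$
\int_{\mathbb R}\rho_n\le\int_{\mathbb R}\min\{\rho_n,B\}+\frac{C(L+2)}K\,|Df|((0,1)).
$$

By (11) and the reverse Fatou lemma, the first term on the right has upper limit at most $L\Lambda+4$. Letting $n\to\infty$ and then $K\to\infty$, we obtain

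$$
\limsup_n\frac{m_n}{\omega^2}\le\Lambda+\frac4L .
$$

Finally let $L\to\infty$. ∎

## 5. Proof of Theorem 3

Lemma 5 with $[s,t]=[0,1]$ and $h=\omega$ gives $m_n\to0$, so $u_n\to f$ in $L^2$. Strict convergence follows from Lemma 4 and the lower semicontinuity of total variation.

The interpolants satisfy $|\hat u_n|\le A$ and $\|\hat u_n-u_n\|_{L^1}\le|Du_n|((0,1))/n$. Hence $\hat u_n\to f$ in $L^1$. Moreover,

$$
\int_0^1|\hat u_n'|\,dx\le|Df|((0,1)),\qquad \int_0^1\log\bigl(1+(\hat u_n')^2\bigr)dx\le m_n\to0. \tag{12}
$$

Let $Q=[0,1]\times[-A,A]$ and $p_\pm=\max\{\pm p,0\}$. Define positive measures $\nu_n^\pm$ on $Q$ by

$$
\int\varphi\,d\nu_n^\pm=\int_0^1\varphi(x,\hat u_n)\,(\hat u_n')_\pm\,dx .
$$

We claim that $\nu_n^\pm\to\nu^\pm$ weakly\* on $Q$. We use the chain rule in $BV$ [AFP, Theorem 3.96]: for $G\in C^1(\mathbb R)$,

$$
D(G\circ f)=G'(f)\,\widetilde Df+\sum_{x\in\Sigma^+\cup\Sigma^-}\bigl(G(f(x^+))-G(f(x^-))\bigr)\delta_x .
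$$

For $\varphi(x,s)=\zeta(x)G'(s)$ with $\zeta\in C_c^1((0,1))$, it gives

$$
\int\varphi\,d(\nu_n^+-\nu_n^-)=-\int_0^1\zeta'\,G(\hat u_n)\,dx\longrightarrow-\int_0^1\zeta'\,G(f)\,dx=\int\varphi\,d(\nu^+-\nu^-).
$$

By (12), the measures $\nu_n^\pm$ have bounded mass. Let $(\kappa^+,\kappa^-)$ be any subsequential weak\* limit. The products $\zeta G'$ span a dense subspace of $C_0((0,1)\times[-A,A])$, so $\kappa^+-\kappa^-=\nu^+-\nu^-$ on $(0,1)\times[-A,A]$.

The measures $\nu^\pm$ are concentrated on this set. They project onto the positive and negative parts of $Df$, so they are mutually singular. Minimality of the Jordan decomposition then gives $\kappa^\pm\ge\nu^\pm$. On the other hand, (12) gives

$$
(\kappa^++\kappa^-)(Q)\le|Df|((0,1))=(\nu^++\nu^-)(Q).
$$

Thus $\kappa^\pm=\nu^\pm$, which proves the claim.

Now define a remainder $r$ by

$$
\phi(x,s,\arctan p)\sqrt{1+p^2}=\phi(x,s,0)+\phi(x,s,\tfrac\pi2)\,p_++\phi(x,s,-\tfrac\pi2)\,p_-+r(x,s,p). \tag{13}
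$$

The function $r$ is continuous. Uniformly for $(x,s)\in Q$, it tends to $0$ as $p\to0$ and is $o(|p|)$ as $|p|\to\infty$. Hence for each $\varepsilon>0$ there is $C_\varepsilon$ such that

$$
|r(x,s,p)|\le\varepsilon(1+|p|)+C_\varepsilon\log(1+p^2)\qquad\text{on }Q\times\mathbb R .
$$

By (12), $\int_0^1|r(x,\hat u_n,\hat u_n')|\,dx\to0$.

Put $(s,p)=(\hat u_n,\hat u_n')$ in (13) and integrate over $(0,1)$. The first term on the right converges to $\int_0^1\phi(x,f,0)\,dx$, because $\hat u_n\to f$ in $L^1$ and $|\hat u_n|\le A$. The next two terms converge to the required integrals against $\nu^\pm$, by the claim. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BS] D. L. Barrow, P. W. Smith, Asymptotic properties of best $L_2[0,1]$ approximation by splines with variable knots, *Quart. Appl. Math.* 36 (1978), 293–304.

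[BNPT] G. Bellettini, M. Novaga, M. Paolini, C. Tornese, Classification of equilibria and $\Gamma$-convergence for the discrete Perona–Malik functional, *Calcolo* 46 (2009), 221–243.

[GP1] M. Gobbino, N. Picenni, A quantitative variational analysis of the staircasing phenomenon for a second order regularization of the Perona–Malik functional, *Trans. Amer. Math. Soc.* (2023), doi:10.1090/tran/8841; arXiv:2205.02467.

[GP2] M. Gobbino, N. Picenni, Symmetry breaking for local minimizers of a free discontinuity problem, arXiv:2506.05270 (2025).

[P] N. Picenni, Staircasing effect for minimizers of the one-dimensional discrete Perona–Malik functional, *ESAIM Control Optim. Calc. Var.* 30 (2024), article 44, 45 pp.; arXiv:2306.08652.
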